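\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\ext}{{\textstyle\bigwedge}}

\title{Orders of torsion in the space of commuting unitary matrices}
\author{Claude}
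\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The primes at which the space of commuting elements in a compact Lie group has torsion in homology are known by work of Kishimoto--Takeda and Gritschacher--Hone. We ask which prime powers occur. We prove that the homology of $\Hom(\Z^2,U(n))$ contains an element of prime power order $q$ if and only if $q\le n$. All these orders occur for $\Hom(\Z^m,SU(n))$ with $m\ge2$, and for $m=2$ no other prime power coprime to $n$ occurs. We also find the first torsion group of $\Hom(\Z^2,U(n))$. The proofs rest on an algebraic formula for its integral cohomology, which answers a question of Adem, G\'omez and Gritschacher in the case of commuting pairs.
\end{abstract}

\maketitle

\section{Introduction}

For a compact connected Lie group $G$, write $\Hom(\Z^m,G)\subset G^m$ for the space of commuting $m$-tuples and $\Hom(\Z^m,G)_1$ for the component of the trivial tuple. For $G=U(n)$ and $SU(n)$ there is only one component, and we omit the subscript. The subject of this paper is the order of the torsion classes in the integral homology of these two spaces.

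By Baird's work \cite{B}, $\Hom(\Z^m,G)_1$ can have $p$-torsion only if $p$ divides the order of the Weyl group. Kishimoto and Takeda \cite{KT} proved that $\Hom(\Z^m,SU(n))$, for $m\ge 2$, has $p$-torsion exactly for the primes $p\le n$. They conjectured that for every $G$ all primes dividing the order of the Weyl group occur, and Gritschacher and Hone \cite{GH} have recently proved this. Their method, Smith theory, compares mod $p$ and rational Betti numbers, so it does not distinguish $\Z/p$ from $\Z/p^2$.

Two other papers address the integral structure for $U(n)$. Adem, G\'omez and Gritschacher \cite{AGG} split $\Hom(\Z^m,U(n))$ stably after inverting $n!$. They showed that the splitting fails integrally, and asked whether it still holds in integral homology. Gritschacher \cite{G} computed the integral equivariant cohomology ring of $\Hom(\Z^2,U(n))$, which is torsion free, and suggested approaching the nonequivariant torsion through the Eilenberg--Moore spectral sequence.

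\subsection{Results}

Put $L(n)=\lcm(1,2,\ldots,n)$, with $L(0)=1$. Our main theorem determines all orders for commuting pairs in $U(n)$.

\begin{theorem}\label{main U}
The torsion subgroup of $H_*(\Hom(\Z^2,U(n)))$ has exponent exactly $L(n)$. Equivalently, a prime power $q$ is the order of a homology class if and only if $q\le n$.
\end{theorem}

So the exponent is that of the Weyl group $\Sigma_n$, which is much smaller than its order $n!$. The next result contains the theorem of Kishimoto and Takeda on $SU(n)$.

\begin{theorem}\label{main SU}
Let $n\ge2$.
\begin{enumerate}
\item For every $m\ge2$ and every prime power $q\le n$, the homology of $\Hom(\Z^m,SU(n))$ contains an element of order $q$.
\item The torsion of $H_*(\Hom(\Z^2,SU(n)))$ is annihilated by $nL(n-1)$.
\end{enumerate}
In particular, for $m=2$ the condition $q\le n$ is also necessary whenever $q$ is coprime to $n$ or $n$ is prime.
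\end{theorem}

We also locate the first torsion.

\begin{theorem}\label{main first}
The group $H_k(\Hom(\Z^2,U(n)))$ is torsion free for $k\le 2n$, and for $k=2n+1$ its torsion subgroup is
\[
\bigoplus_{d=1}^n\Z\Big/\frac{d}{\gcd(d,n+1)}.
\]
\end{theorem}

By the deformation retraction of Pettet and Souto \cite{PS}, the same statements hold for $GL_n(\C)$ and $SL_n(\C)$.

\subsection{Summary of computation}

Let $\Lambda_d=\Z[x_1,\ldots,x_d]^{\Sigma_d}$. The \emph{transfer ideal} $I_d\subset\Lambda_d$ is the image of $\Tr=\sum_{w\in\Sigma_d}w$. It has a basis consisting of the transfers of monomials, one from each orbit, so $\Tr$ identifies it with the $\Sigma_d$-coinvariants of $\Z[x_1,\ldots,x_d]$. For $n=d+l$, the inclusion $\Lambda_n\subset\Lambda_d\otimes\Lambda_l$ allows us to define
\[
T^k(d,l)=\bigoplus_{2j-i=k}\Tor_i^{\Lambda_n}(I_d\otimes\Lambda_l,\Z)_j,
\]
where $j$ is the polynomial degree. Let $B_l^*$ be the graded free abelian group with Poincar\'e polynomial
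\[
\sum_{a+b+c=l}t^{b^2+c^2}\binom{l}{a,b,c}_{t^2},
\]
the last factor being the Gaussian multinomial coefficient. The topological half of the paper proves the following formula.

\begin{theorem}\label{formula}
There is an isomorphism of graded abelian groups
\[
H^*(\Hom(\Z^2,U(n)))\cong\bigoplus_{d+l=n}T^{*-2d}(d,l)\otimes B_l^*.
\]
\end{theorem}

Since we want orders of elements, an isomorphism of associated graded groups would not be enough. Extension problems are excluded by a formality statement (Section \ref{formality}) and by a splitting through Gysin maps (Section \ref{decomposition}). The latter answers the question of \cite{AGG} for $m=2$.

The algebraic half bounds the torsion of $T^*(d,l)$ one prime $p$ at a time. We resolve $I_d$ using a lift of Frobenius (Section \ref{ideal}), and then restrict to polynomials of the form $z^rF(z^p)$ (Section \ref{complex}). The result splits into copies of the same problem with $d$ replaced by a number at most $d/p$, and a remainder controlled by an explicit chain homotopy. Section \ref{computation} deduces the theorems.

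Syzygies of the transfer ideal have been studied by Pevzner \cite{P} and by Derksen and Pevzner \cite{DP}. Our division of a polynomial into $p$ pieces is suggested by the description in \cite{DP} of the mod $p$ transfer ideal as an elimination ideal.

\section{Formality}\label{formality}

This section computes the cohomology of a bundle of normal matrices over a Grassmannian. Following Segal \cite{S}, for a space $K$ let $X_n(K)$ be the space of orthogonal decompositions $\C^n=\bigoplus_{t\in K}V_t$, topologized as a quotient of $U(n)\times K^n$. Thus $X_n(\R)$ and $X_n(\C)$ are the spaces of Hermitian and of normal matrices, and
\[
X_n(\T)=\Hom(\Z^2,U(n)),\qquad\text{where }\T=S^1\times S^1.
\]

We use cell structures of $\E_2$-algebras, in the $\infty$-categories of spaces and of chain complexes. Obstruction theory with even cells is a known technique; see for instance \cite{L}. Horel \cite{H} proved $\E_2$-formality for algebras over $\mathbb F_p$ with even polynomial cohomology, and for certain diagrams of them. We need an integral version compatible with Whitney sums.

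A \emph{weighted} $\E_2$-algebra is an $\E_2$-algebra $B=(B_w)_{w\ge0}$ in $\mathbb N$-graded objects such that $B_0$ is the unit. We recall three standard facts.

\begin{enumerate}
\item[(a)] $B$ is the colimit of algebras $B^{(w)}$ that agree with $B$ in weights $\le w$. Here $B^{(0)}$ is the unit, and $B^{(w)}$ is the pushout of $B^{(w-1)}$ along the map of free $\E_2$-algebras induced by $B^{(w-1)}_w\to B_w$. So extending an algebra map from $B^{(w-1)}$ to $B^{(w)}$ amounts to extending its weight $w$ part over $B_w$.
\item[(b)] For chain complexes, the cofiber $Q_w$ of $B_w^{(w-1)}\to B_w$ is the weight $w$ part of the derived indecomposables. It is therefore the double desuspension of the weight $w$ part of the twofold bar construction of $B$; see \cite{BM} and \cite[Section 13]{GKR}.
\item[(c)] Suppose that $B$ is an $\E_\infty$-algebra whose homology is a polynomial ring $\Sym(U)$ over $\Z$ on generators of even degree. The two bar spectral sequences collapse, giving first the exterior algebra on $\Sigma U$ and then the divided power algebra $\Gamma(\Sigma^2U)$. Hence $H_*(Q_w)$ is free and lies in even degrees.
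\end{enumerate}

Regard $\Lambda_n$ as a commutative cochain algebra with $|x_i|=2$ and zero differential. Let $\mathcal Z_n$ be the space of $\E_2$-algebra maps $\Lambda_n\to\Z$.

\begin{lemma}\label{even}
The space $\mathcal Z_n$ is simply connected and its odd homotopy groups vanish.
\end{lemma}

\begin{proof}
Weight $\Lambda_n$ by polynomial degree. By (b) and (c), each $Q_w$ is a sum of copies of $\Z$ in even cohomological degrees $\ge2$. By (a), $\mathcal Z_n$ is the limit of a tower starting with a point, whose $w$-th stage is the homotopy fiber of a map from the previous stage to $\Map(\Sigma^{-1}Q_w,\Z)$. This target is a product of spaces $K(\Z,k)$ with $k\ge3$ odd. By induction, every stage is simply connected with even homotopy groups, and the maps in the tower are onto on homotopy groups. The claim passes to the limit.
\end{proof}

The inclusions $\Lambda_{d+l}\to\Lambda_d\otimes\Lambda_l$ and the Whitney sum make $(\Lambda_n)_n$ and $(C^*(BU(n)))_n$ into weighted $\E_\infty$-coalgebras in the category of $\E_2$-algebras. From now on the weight is $n$.

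\begin{proposition}\label{Whitney}
There are equivalences of $\E_2$-algebras $\Lambda_n\to C^*(BU(n))$ that induce the usual isomorphisms in cohomology and together form a map of weighted $\E_2$-coalgebras.
\end{proposition}

\begin{proof}
The functor $\Map_{\E_2}(-,\Z)$ is lax symmetric monoidal, so $(\mathcal Z_n)_n$ is a weighted $\E_\infty$-space. Since $C^*(Y)=\lim_Y\Z$, a map $Y\to\mathcal Z_n$ is the same as an $\E_2$-map $\Lambda_n\to C^*(Y)$. This adjunction takes products of maps to cross products. Hence a map $\theta\colon(BU(n))_n\to(\mathcal Z_n)_n$ of weighted $\E_2$-spaces gives a map of weighted $\E_2$-coalgebras $(\Lambda_n)_n\to(C^*(BU(n)))_n$.

Because $H^*(BU(1))$ is even, (a) and (c) give an $\E_2$-map $\Z[x]\to C^*(BU(1))$ sending $x$ to $c_1$. Let $\theta_1$ be its adjoint. Put $B=(BU(n))_n$ and suppose that $\theta$ is defined on $B^{(w-1)}$. The obstructions to extending it to $B^{(w)}$ lie in
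\[
H^{k+1}(BU(w),B_w^{(w-1)};\pi_k\mathcal Z_w).
\]
The chain functor preserves the construction in (a). Moreover, $\bigoplus_nH_*(BU(n))$ is the polynomial ring on $H_*(BU(1))$. So the homology of the above pair is free and even by (c), and the obstruction groups vanish by Lemma \ref{even}. This constructs $\theta$.

The resulting map $\Lambda_n\to H^*(BU(n))$ commutes with the inclusions of both sides into $\Z[x]^{\otimes n}$. It is therefore the usual isomorphism.
\end{proof}

Let $N(d,l)=U(d+l)\times_{U(d)\times U(l)}X_d(\C)$. This is the space of $d$-planes in $\C^{d+l}$ equipped with a normal operator.

\begin{proposition}\label{N}
The reduced $U(d)$-equivariant cohomology of the one-point compactification $X_d(\C)^+$ is the $\Lambda_d$-module $I_d$, with degrees raised by $2d$. Moreover,
\[
H^*_c(N(d,l))\cong T^{*-2d}(d,l).
\]
\end{proposition}

\begin{proof}
Let $\Delta^1_k$ be the ordered set of the $k+2$ simplices of dimension $k$ in the simplicial interval. The bisimplicial $U(d)$-space $X_d(\Delta^1_k\times\Delta^1_{k'})$ realizes to $X_d([0,1]^2)$, the simplicial coordinates recording the two coordinates of the labels. Collapse the components in which some label on the border of the grid carries a nonzero subspace. The realization of the quotient is $X_d(\C)^+$.

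For a finite set $S$ we have
\[
X_d(S)_{hU(d)}\simeq\coprod_{\sum d_s=d}\ \prod_{s\in S}BU(d_s),
\]
and maps of sets act by Whitney sum. All the bisimplicial operators, as well as the projections to $X_d(\mathrm{pt})_{hU(d)}=BU(d)$, come from products of two order-preserving maps. This diagram thus depends only on the $\E_1\otimes\E_1=\E_2$-structure of $(BU(n))_n$.

Let $\mathcal I_d$ be the reduced equivariant cochain complex of $X_d(\C)^+$, a module over $C^*(BU(d))\simeq\Lambda_d$. By Proposition \ref{Whitney}, we may compute it after replacing each $C^*(BU(d_s))$ by $\Lambda_{d_s}$. It becomes the total complex of a double complex of graded $\Lambda_d$-modules. Writing $U$ for the graded dual of $\Z[x]$, this double complex is dual to the weight $d$ part of the twofold bar construction of the commutative ring $\Sym(U)$.

The homology of the latter is $\Gamma^d(U)=(U^{\otimes d})^{\Sigma_d}$, concentrated in bar bidegree $(d,d)$ and detected on the diagonal of the $d\times d$ grid. Dually, our complex of graded modules has a single cohomology module. It lies in degree $2d$ and is the quotient $\Z[x_1,\ldots,x_d]_{\Sigma_d}\cong I_d$. By truncation, $\mathcal I_d\simeq I_d[-2d]$ as a $\Lambda_d$-module.

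With $n=d+l$, the Eilenberg--Moore theorem gives
\[
C^*_c(N(d,l))\simeq\bigl(\mathcal I_d\otimes C^*(BU(l))\bigr)\otimes^L_{C^*(BU(n))}\Z.
\]
By Proposition \ref{Whitney} this is $(I_d\otimes\Lambda_l)[-2d]\otimes^L_{\Lambda_n}\Z$. The augmentation may be taken to be the standard one because $\mathcal Z_n$ is connected.
\end{proof}

\section{Homology decomposition}\label{decomposition}

This section proves Theorem \ref{formula}, in a fiberwise form that will also serve for $SU(n)$. Let $\Theta=S^1\vee S^1\subset\T$ and identify $\T-\Theta$ with $\C$. The collapse in the next proof is a variant of the one in \cite[Section 2]{G}.

\begin{lemma}\label{wedge}
We have $H^*(X_l(\Theta))\cong B_l^*$, and the restriction $H^*_{U(l)}(X_l(\T))\to H^*(X_l(\Theta))$ is onto.
\end{lemma}

\begin{proof}
Stratify $X_l(\T)$ by the dimensions $a,b,c,d$ lying over the $0$-cell, the two $1$-cells and the $2$-cell. The strata are
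\[
U(l)\times_{U(a)\times U(b)\times U(c)\times U(d)}\bigl(X_b(\R)\times X_c(\R)\times X_d(\C)\bigr).
\]
The lexicographic order on $(d,b+c)$ gives a closed filtration having $X_l(\Theta)$ as a stage. By Proposition \ref{N} and the Thom isomorphism, the first page of its spectral sequence in equivariant cohomology is the sum of the modules
\[
(\Lambda_a\otimes\Lambda_b\otimes\Lambda_c\otimes I_d)[-b^2-c^2-2d].
\]
These are torsion-free $\Lambda_l$-modules of total rank $4^l$. The maximal torus has fixed set $\T^l$, so by the localization theorem the abutment also has rank $4^l$. A first nonzero differential would lower the rank, so there is none.

Thus $H^*_{U(l)}(X_l(\T))\to H^*_{U(l)}(X_l(\Theta))$ is onto. The target is built from the terms with $d=0$, so it is a free $\Lambda_l$-module on $B_l^*$. By the Eilenberg--Moore theorem, tensoring it over $\Lambda_l$ with $\Z$ gives $H^*(X_l(\Theta))$.
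\end{proof}

We recall the Gysin map of a localized Euler class. Let $P\to X$ be a bundle of complex $r$-manifolds over a locally compact space, and let $Y\subset P$ be the zero set of a section of a complex vector bundle of rank $r$. The Thom class pulls back to $H^{2r}(P,P-Y)$, that is, to a morphism of sheaves $\Z_Y\to\Z_P[2r]$ in the derived category. Following it by integration along the fiber gives
\[
\tau\colon H_c^*(Y)\to H_c^{*+2r}(P)\to H_c^*(X).
\]
This map is $H^*(X)$-linear and commutes with restriction to closed subsets of $X$. Suppose that $Y\to X$ is a homeomorphism, and that on each fiber the section is holomorphic with a nondegenerate zero. Then $\tau$ is the induced isomorphism, as one sees on stalks.

For a Hermitian vector bundle $\xi$ of rank $n$ over a closed manifold, let $X(\xi)$ and $N_d(\xi)$ be the associated bundles with fibers $X_n(\T)$ and $N(d,n-d)$.

\begin{theorem}\label{splitting}
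There is an isomorphism
\[
H^*(X(\xi))\cong\bigoplus_{d+l=n}H_c^*(N_d(\xi))\otimes B_l^*.
\]
\end{theorem}

\begin{proof}
Write a point of $X(\xi)$ as $x=(V_t)$, with $V=\bigoplus V_t$ a fiber of $\xi$. Let $S_d$ be the set where $\dim\bigoplus_{t\in\C}V_t=d$. It is closed in the open set $S_{\ge d}=\bigcup_{d'\ge d}S_{d'}$.

Let $Y_d$ be the space of pairs $(x,W)$, where $W$ is a $d$-plane of the form $\bigoplus_{t\in\C}W_t$ with $W_t\subset V_t$. Restricting $x$ to $W$ makes $Y_d$ a bundle over $N_d(\xi)$ with fiber $X_l(\T)$ and group $U(l)$. The subbundle with fiber $X_l(\Theta)$ is $S_d$. By Lemma \ref{wedge} and the Leray--Hirsch theorem,
\[
H_c^*(S_d)\cong H_c^*(N_d(\xi))\otimes B_l^*.
\]
The classes used here extend over $Y_d$, so the restriction $H_c^*(Y_d)\to H_c^*(S_d)$ is split surjective.

Next we present $Y_d$ as a zero set. Define lines in $\C^2$ by $\ell_t=\C(1,t)$ for $t\in\C$ and $\ell_t=\C(0,1)$ for $t\in\Theta$. They depend continuously on $t\in\T$. So the spaces $\Gamma_x=\bigoplus_tV_t\otimes\ell_t\subset V\oplus V$ form a vector bundle of rank $n$. Let $P$ be the space of triples $(x,W,A)$, where $x\in S_{\ge d}$, $W\subset V$ is any $d$-plane and $A\in\operatorname{End}(W)$. The fibers of $P\to S_{\ge d}$ have complex dimension $dl+d^2=dn$. The bundle $\Hom(W,(V\oplus V)/\Gamma_x)$ has the same rank, and has the section
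\[
w\mapsto(w,Aw)\bmod\Gamma_x.
\]
It vanishes exactly when $W\subset\bigoplus_{t\in\C}V_t$ and $A$ is the restriction of the operator acting by $t$ on $V_t$. So its zero set is $Y_d$, and we obtain $\tau\colon H_c^*(Y_d)\to H_c^*(S_{\ge d})$.

Over $x\in S_d$ there is a single zero $(W_0,A_0)$. Write a nearby $W$ as the graph of $\varphi\colon W_0\to W_0^\perp$ and transport $A$ to $W_0$. In these coordinates the section is $(\varphi,A-A_0)$, so the zero is nondegenerate. Therefore
\[
H_c^*(Y_d)\xrightarrow{\tau}H_c^*(S_{\ge d})\to H_c^*(S_d)
\]
is the split surjection above. Then the second map is split surjective, and the long exact sequence gives $H_c^*(S_{\ge d})\cong H_c^*(S_{\ge d+1})\oplus H_c^*(S_d)$. Since $S_{\ge0}=X(\xi)$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{formula}]
Apply Theorem \ref{splitting} over a point and use Proposition \ref{N}.
\end{proof}

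\begin{remark}
By the Thom and Leray--Hirsch theorems, the stratum $(a,b,c,d)$ of $X_n(\T)$ has compactly supported cohomology
\[
H_c^*(N(d,l))\otimes H^{*-b^2-c^2}\bigl(U(l)/U(a)\times U(b)\times U(c)\bigr),\qquad l=a+b+c.
\]
So the integral homology of $\Hom(\Z^2,U(n))$ is the sum of the reduced homologies of the compactified strata. For commuting pairs, this is the isomorphism asked for in the introduction of \cite{AGG}.
\end{remark}

\begin{example}
For $n=2$, the ideal $I_2$ is generated by $2$ and $x_1+x_2$. So $T^*(2,0)$ is $\Z$ in degree $0$ and $\Z/2$ in degree $2$. Theorem \ref{formula} gives Betti numbers $1,2,2,4,5,2$ for $\Hom(\Z^2,U(2))$, and the single torsion group $H^6\cong\Z/2$.
\end{example}

\section{The transfer ideal}\label{ideal}

This section prepares the algebraic tools. Here and in Section \ref{complex} we fix a prime $p$ and localize all modules at $p$. Let $\lambda(d)$ be the $p$-part of $L(d)$. For $d\ge1$ it is the largest power of $p$ not exceeding $d$. It enters through the following lemma.

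\begin{lemma}\label{denominator}
If $\omega\in\Lambda_1\otimes I_{a-1}$, then
\[
\lambda(a)\sum_{k=1}^a\frac{\omega(x_k;x_1,\ldots,\widehat{x_k},\ldots,x_a)}{\prod_{j\ne k}(x_k-x_j)}\in I_a.
\]
\end{lemma}

\begin{proof}
The sum is a divided difference, and defines a $\Lambda_a$-linear map $\Lambda_1\otimes\Lambda_{a-1}\to\Lambda_a$. So it suffices to prove that $\lambda(a)(1\otimes I_{a-1})\subset I_a\cdot(\Lambda_1\otimes\Lambda_{a-1})$.

For polynomials $f_1,\ldots,f_a$ in one variable, put $\langle f_1,\ldots,f_a\rangle=\Tr\prod_if_i(x_i)$. Given $f_2,\ldots,f_a$, let $f=\sum_j\epsilon_jf_j$ with commuting variables satisfying $\epsilon_j^2=0$. Compare the coefficients of $\epsilon_2\cdots\epsilon_a$ in
\[
\prod_{i=2}^a(1+f(x_i))=(1+f(x_1))^{-1}\prod_{i=1}^a(1+f(x_i)).
\]
On the left we get the transfer of $f_2(x_2)\cdots f_a(x_a)$ for $\Sigma_{a-1}$, and such elements span $I_{a-1}$. On the right we get
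\[
\sum_{S\subset\{2,\ldots,a\}}(-1)^{|S|}|S|!\prod_{j\in S}f_j(x_1)\cdot\frac{\langle(f_j)_{j\notin S},1,\ldots,1\rangle}{(|S|+1)!},
\]
where the entry $1$ is repeated $|S|+1$ times. The only denominators are the numbers $|S|+1\le a$.
\end{proof}

We view an element of $\Lambda_c$ either as a function of a monic polynomial $g(z)$ of degree $c$ or as a function of its roots. Let $\Alt_b$ be the module of alternating polynomials in $b$ variables. For $\nu\in\{1,p\}$, define a cochain complex $R_\nu(d)$ by
\[
R_\nu(d)^b=\bigoplus_{c+\nu(a+b)=d}\Lambda_c\otimes I_a\otimes\Alt_b.
\]
Its elements are written $\omega(g;\alpha;\beta)$, where $\alpha$ and $\beta$ are lists of $a$ and $b$ variables. The differential is $\partial=\partial_1-p\partial_2$, with
\begin{align*}
(\partial_1\omega)(g;\alpha;\beta_0,\ldots,\beta_b)&=\sum_j(-1)^j\omega(g\cdot(z^\nu-\beta_j);\alpha;\beta_{\hat\jmath}),\\
(\partial_2\omega)(g;\alpha;\beta_0,\ldots,\beta_b)&=\sum_j(-1)^j\omega(g;\alpha,\beta_j;\beta_{\hat\jmath}).
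\end{align*}
Here $\beta_{\hat\jmath}$ is the list with $\beta_j$ omitted, and the second formula uses $I_{a+1}\subset I_a\otimes\Lambda_1$. Throughout, we put
\[
H(s)=\prod_i(s-\alpha_i)\prod_j(s-\beta_j).
\]
The ring $\Lambda_d$ acts through the polynomial $g(z)H(z^\nu)$, and $\partial$ is $\Lambda_d$-linear.

The next proof uses the familiar description of divided powers by a lift of Frobenius; compare \cite[Section 2]{BS}.

\begin{proposition}\label{resolution}
For $\nu=1$ and $\nu=p$, there is a $\Lambda_d$-linear quasi-isomorphism $I_d\to R_\nu(d)$.
\end{proposition}

\begin{proof}
Let $U$ have the basis $u_0,u_1,\ldots$ dual to $1,x,x^2,\ldots$, and let $U'$ be a second copy with basis $u_i'$. The graded duals of $\bigoplus\Lambda_c$, $\bigoplus I_a$ and $\bigoplus\Alt_b$ are $\Sym(U)$, $\Gamma(U')$ and $\ext U'$. Define $\varphi_i\in\Sym^\nu(U)$ by
\[
\sum_i\varphi_i\beta^i=\prod_{z^\nu=\beta}\Bigl(\sum_iu_iz^i\Bigr).
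\]
The graded dual of $\bigoplus_dR_\nu(d)$ is then the Koszul complex of the elements $\varphi_i-pu_i'$ in $\Sym(U)\otimes\Gamma(U')$.

For $\nu=1$ we have $\varphi_i=u_i$, so this complex resolves $\Gamma(U')$. The dual of the augmentation sends $\omega\in I_d$ to the functions $p^c\omega(gH)$, and is $\Lambda_d$-linear.

For $\nu=p$ we have $\varphi_i=u_i^p+p\delta_i$ with $\delta_i\in\Sym^p(U)$. Define a ring map $\varepsilon\colon\Sym(U)\otimes\Gamma(U')\to\Gamma(U)$ by
\[
u_i\mapsto u_i,\qquad\gamma_k(u_i')\mapsto\gamma_k(\varphi_i/p),\qquad\text{where }\varphi_i/p=(p-1)!\,\gamma_p(u_i)+\delta_i.
\]
It kills each $\varphi_i-pu_i'$. Its dual sends $\omega\in I_d$ to the functions $p^{-a}\omega(g(z)H(z^p))$, and is $\Lambda_d$-linear. Give $u_i$ and $u_i'$ the bidegrees $(1,i)$ and $(p,pi)$. Everything is finitely generated and free in each bidegree, so it is enough to show that $\varepsilon$ is a quasi-isomorphism modulo $p$.

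Modulo $p$, the Koszul complex resolves $\mathbb F_p[u_0,u_1,\ldots]/(u_i^p)\otimes\Gamma(U')$. This ring has the same dimension as $\Gamma(U)/p$ in each bidegree. The algebra $\Gamma(U)/p$ is generated by the elements $\gamma_{p^j}(u_i)$. Since $\gamma_k(xy)=x^k\gamma_k(y)$, the positive divided powers of $\delta_i$ are decomposable. So $\gamma_{p^j}(\varphi_i/p)$ is a unit multiple of $\gamma_{p^{j+1}}(u_i)$ modulo decomposables. Hence the map on homology is onto, and therefore bijective.
\end{proof}

For a monic polynomial $G$ over a ring $O$, put $A_G=O[z]/(G)$. If $G$ is the universal monic polynomial of degree $k$, over $\Lambda_k$, there is a well-known isomorphism
\begin{equation}\label{exterior}
\ext^tA_G\cong\Lambda_t\otimes\Lambda_{k-t},\qquad v_1\wedge\cdots\wedge v_t\mapsto\frac{\det(v_i(y_j))}{\det(y_j^{t-i})};
\end{equation}
see \cite{LT}. The right side consists of the functions of a factorization $G=Y\bar Y$, where $Y$ has roots $y_1,\ldots,y_t$, and it is zero for $t>k$. The map takes the monomial basis to the basis of Schur polynomials.

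The formula shows two more things. First, \eqref{exterior} is $\Lambda_t$-linear, where a symmetric polynomial acts on the left through multiplication by $z$ on the $t$ factors. Second, the projection $A_{GG'}\to A_G$ corresponds to $\omega\mapsto\omega(Y;\bar YG')$.

\begin{lemma}\label{tensor}
Given $t_1,\ldots,t_j$, there is a finite list of integers $t$, with repetitions allowed, such that
\[
\ext^{t_1}A_G\otimes\cdots\otimes\ext^{t_j}A_G\cong\bigoplus_t\ext^tA_G
\]
for the universal $G$ of every degree $k$. The isomorphisms are $\Lambda_k$-linear and compatible with the projections $A_{GG'}\to A_G$.
\end{lemma}

\begin{proof}
It suffices to treat two factors. By \eqref{exterior}, $\ext^tA_G\otimes\ext^uA_G$ is the module $\ext^uA_{Y\bar Y}$ over $\Lambda_t\otimes\Lambda_{k-t}$. Division by $Y$ gives
\[
A_{Y\bar Y}=\langle1,z,\ldots,z^{t-1}\rangle\oplus Y\cdot A_{\bar Y}.
\]
So the module is the sum over $v$ of $\binom{t}{u-v}$ copies of $\Lambda_t\otimes\Lambda_v\otimes\Lambda_{k-t-v}$. A basis of $\Lambda_t\otimes\Lambda_v$ over $\Lambda_{t+v}$ splits this into copies of $\Lambda_{t+v}\otimes\Lambda_{k-t-v}$. No choice depends on $k$, and the projections affect only the last factor.
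\end{proof}

\section{The complex $C^{(i)}$}\label{complex}

This section establishes the upper bound.

\begin{theorem}\label{bound}
The torsion subgroup of $T^*(d,l)_{(p)}$ is annihilated by $\lambda(d)$.
\end{theorem}

If $d<p$, then $I_d=\Lambda_d$. The module $I_d\otimes\Lambda_l$ is then free over $\Lambda_{d+l}$, and there is no torsion. So let $d\ge p$, and write
\[
n=d+l=pn'+r,\qquad0\le r<p.
\]
By Proposition \ref{resolution}, we may replace $I_d\otimes\Lambda_l$ by $R=R_p(d)\otimes\Lambda_l$. Put $D=a+b$. Applying \eqref{exterior} to $\Lambda_c\otimes\Lambda_l$, the summands of $R$ become
\[
R_{a,b}=I_a\otimes\Alt_b\otimes\ext^lA_G\qquad(D\le n'),
\]
where $G$ is universal of degree $n-pD$. They vanish for $D>d/p$. The ring $\Lambda_n$ acts through $F(z)=G(z)H(z^p)$.

Let $P_k$ be the module of polynomials of degree $<k$. Pairing $u\in A_G$ and $v\in P_{n-pD}$ to the sum of the residues of $uv/G$ gives an isomorphism
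\begin{equation}\label{residue}
A_G\cong\Lambda_{n-pD}\otimes P_{n-pD}^\vee.
\end{equation}
Under it, the projection $A_{G\cdot(z^p-\beta)}\to A_G$ becomes the transpose of multiplication by $z^p-\beta$. The point of this trivialization is that the transpose does not involve $G$.

Write
\[
F=\sum_{j=0}^{p-1}z^jF_j(z^p),\qquad G=\sum_{j=0}^{p-1}z^jG_j(z^p),
\]
so that $F_j=G_jH$. The polynomials $F_r$ and $G_r$ are monic of degrees $n'$ and $n'-D$. For $j\ne r$, the polynomials $F_j$ and $G_j$ are the general elements of $P_{n_j}$ and $P_{n_j-D}$, where $n_j=n'+1$ for $j<r$ and $n_j=n'$ for $j>r$. In particular
\[
\Lambda_n=\Lambda_{n'}\otimes\bigotimes_{j\ne r}\Sym(P_{n_j}^\vee),
\]
where $\Lambda_{n'}$ is the ring of functions of $F_r$. Let
\[
K=R\otimes\bigotimes_{j\ne r}\ext P_{n_j}^\vee
\]
be the Koszul complex of $R$ with respect to the coefficients of the $F_j$ with $j\ne r$. Then
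\begin{equation}\label{two steps}
(I_d\otimes\Lambda_l)\otimes^L_{\Lambda_n}\Z_{(p)}\simeq K\otimes^L_{\Lambda_{n'}}\Z_{(p)}.
\end{equation}

\begin{lemma}\label{pieces}
As a complex of $\Lambda_{n'}$-modules, $K$ is quasi-isomorphic to a direct sum of complexes $C^{(i)}$, indexed by tuples $i=(i_j)_{j\ne r}$ of nonnegative integers, with summands
\[
C^{(i)}_{a,b}=\bigl(I_a\otimes\Alt_b\otimes\Lambda_{n'-D}\otimes\ext^lP_{n-pD}^\vee\bigr)\otimes_{\Lambda_D}\bigotimes_{j\ne r}\ext^{i_j}A_H^\vee.
\]
Here $\Lambda_D$ and $\Lambda_{n'-D}$ are the rings of functions of $H$ and $G_r$, and the last tensor product and the duals of $A_H$ are over $\Lambda_D$. The differential is $\partial_1-p\partial_2$. On the last factors, $\partial_1$ uses the inclusions $A^\vee_{H/(s-\beta)}\to A_H^\vee$ and $\partial_2$ uses the identity.
\end{lemma}

\begin{proof}
Use \eqref{residue} to write the summands of $K$ as polynomials in the coefficients of $G$. Let $i_j$ be the degree in the coefficients of $G_j$ plus the exterior degree in $P_{n_j}^\vee$.

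The Koszul differential preserves $i_j$, because $F_j=G_jH$ is linear in $G_j$. The map $\partial_2$ does not change $G$. The map $\partial_1$ substitutes $G_j\cdot(s-\beta)$ for $G_j$, and acts on $\ext^lP^\vee$ by a map independent of $G$. So $K$ is a direct sum of complexes $K^{(i)}$ of $\Lambda_{n'}$-modules.

Since $H$ is monic and $D\le n_j$, multiplication by $H$ gives, after dualizing, a split exact sequence of $\Lambda_D$-modules
\[
0\to A_H^\vee\to\Lambda_D\otimes P^\vee_{n_j}\to\Lambda_D\otimes P^\vee_{n_j-D}\to0.
\]
Hence, for fixed $(a,b)$, the Koszul complex is the tensor product of the exterior algebras on $A_H^\vee$, with zero differential, and the Koszul complex on the coefficients of the $G_j$ with $j\ne r$. These coefficients are independent variables. So the Koszul cycles of degree zero in these variables map isomorphically to the Koszul homology. In $K^{(i)}$ such cycles form exactly $C^{(i)}_{a,b}$, and they are preserved by $\partial$. Filtering by $b$ shows that $C^{(i)}\to K^{(i)}$ is a quasi-isomorphism.
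\end{proof}

The summand with $i=0$ reproduces the original problem.

\begin{lemma}\label{zero}
The complex $C^{(0)}$ is quasi-isomorphic to a finite direct sum of $\Lambda_{n'}$-modules $I_{d'}\otimes\Lambda_{n'-d'}$ with $d'\le d/p$.
\end{lemma}

\begin{proof}
The complex $C^{(0)}$ is obtained from $R$ by setting $G=z^rG_r(z^p)$. For such $G$,
\[
A_G=\langle1,z,\ldots,z^{r-1}\rangle\oplus\bigoplus_{j=0}^{p-1}z^{r+j}A_{G_r},
\]
where the variable of $A_{G_r}$ is $s=z^p$. This decomposition is compatible with the projections used in $\partial_1$. Expand $\ext^lA_G$ accordingly and apply Lemma \ref{tensor}. Then $C^{(0)}$ becomes a finite sum of complexes with summands
\[
I_a\otimes\Alt_b\otimes\ext^tA_{G_r}\cong(\Lambda_{n'-t-a-b}\otimes I_a\otimes\Alt_b)\otimes\Lambda_t,
\]
for various $t\le n'$. Such a complex is $R_1(n'-t)\otimes\Lambda_t$, which is quasi-isomorphic to $I_{n'-t}\otimes\Lambda_t$ by Proposition \ref{resolution}. Its summand with $(a,b)=(n'-t,0)$ is nonzero, and therefore $n'-t\le d/p$.
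\end{proof}

\begin{lemma}\label{nonzero}
For $i\ne0$, multiplication by $\lambda(d)$ on $C^{(i)}$ is $\Lambda_{n'}$-linearly null-homotopic.
\end{lemma}

\begin{proof}
Choose a positive entry $t$ of $i$, and let $\Lambda_t$ act on the corresponding factor $\ext^tA_H^\vee$ through multiplication by $s$. The inclusions $A^\vee_{H/(s-\beta)}\to A_H^\vee$ commute with $s$, so this action commutes with $\partial_1$ and $\partial_2$. Let $Y(s)\in\Lambda_t[s]$ be the universal monic polynomial.

The residue pairing identifies $A_H^\vee$ with $A_H$ as a $\Lambda_D[s]$-module. By \eqref{exterior}, on every nonzero $C^{(i)}_{a,b}$ we therefore have a factorization $H=Y\bar Y$, in which the coefficients of $Y$ and $\bar Y$ are operators. For $x$ any of the variables $\alpha_k,\beta_j$, put
\[
\kappa(x)=\frac{x^{t-1}\bar Y(x)}{H'(x)}.
\]
The modules embed in their localizations at $p$ times the discriminant of $H$, where we may compute. There $\kappa(x)$ is the residue of $s^{t-1}/Y(s)$ at $s=x$. This gives three properties:
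\begin{enumerate}
\item the sum of $\kappa(x)$ over all roots $x$ of $H$ is $1$;
\item for a root $y\ne x$, the operator $\kappa(x)$ commutes with the inclusion of $\ext^tA^\vee_{H/(s-y)}$ in $\ext^tA_H^\vee$;
\item $\kappa(x)$ vanishes on $\ext^tA^\vee_{H/(s-x)}$, since there $Y$ divides $H/(s-x)$.
\end{enumerate}

For $\omega\in C^{(i)}_{a,b}$, define $h\omega=0$ if $b=0$, and otherwise
\[
(h\omega)(G;\alpha_0,\ldots,\alpha_a;\beta_1,\ldots,\beta_{b-1})=\sum_k\kappa(\alpha_k)\,\omega(G;\alpha_{\hat k};\alpha_k,\beta_1,\ldots,\beta_{b-1}).
\]
This is $\Lambda_{n'}$-linear, since it changes neither $G$ nor $H$. Its denominators are
\[
H'(\alpha_k)=\prod_{j\ne k}(\alpha_k-\alpha_j)\prod_j(\alpha_k-\beta_j).
\]
The second product divides every alternating polynomial in $\alpha_k,\beta_1,\ldots,\beta_{b-1}$, with quotient in $\Lambda_1\otimes\Alt_{b-1}$. The coefficients of $\bar Y$ act $\Lambda_D$-linearly on $\ext^tA_H^\vee$. What is left is a sum of the type in Lemma \ref{denominator}, so $\lambda(a+1)h\omega\in C^{(i)}_{a+1,b-1}$. As $a+1\le D\le d/p$, the operator $\lambda(\lfloor d/p\rfloor)h$ preserves $C^{(i)}$.

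We now compute the anticommutators. In $\partial_2h\omega+h\partial_2\omega$, each term
\[
\kappa(\alpha_k)\,\omega(G;\alpha_{\hat k},\beta_j;\alpha_k,\beta_{\hat\jmath})
\]
occurs twice, with opposite signs. The remaining terms give
\[
\partial_2h\omega+h\partial_2\omega=\Bigl(\sum_j\kappa(\beta_j)+\sum_k\kappa(\alpha_k)\Bigr)\omega=\omega
\]
by (1). Similarly, by (2), the terms
\[
\kappa(\alpha_k)\,\omega(G\cdot(z^p-\beta_j);\alpha_{\hat k};\alpha_k,\beta_{\hat\jmath})
\]
cancel in $\partial_1h\omega+h\partial_1\omega$. This leaves
\[
\sum_k\kappa(\alpha_k)\,\omega(G\cdot(z^p-\alpha_k);\alpha_{\hat k};\beta),
\]
which is zero by (3). Hence $\partial h+h\partial=-p$. Since $p\lambda(\lfloor d/p\rfloor)=\lambda(d)$, the operator $-\lambda(\lfloor d/p\rfloor)h$ is the required homotopy.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bound}]
We induct on $d$, for all $l$ at once. The case $d<p$ was noted above. For $d\ge p$, by \eqref{two steps} and Lemma \ref{pieces}, $T^*(d,l)_{(p)}$ is the sum of the homology groups of the complexes $C^{(i)}\otimes^L_{\Lambda_{n'}}\Z_{(p)}$. For $i\ne0$ these are killed by $\lambda(d)$, by Lemma \ref{nonzero}. For $i=0$, Lemma \ref{zero} gives, up to regrading, a sum of groups $T^*(d',n'-d')_{(p)}$ with $d'<d$. Their torsion is killed by $\lambda(d')$, which divides $\lambda(d)$.
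\end{proof}

\section{Computation of torsion in homology}\label{computation}

This section proves the results of the introduction, with integer coefficients again. We work in cohomology, using that the torsion of $H_k$ is isomorphic to the torsion of $H^{k+1}$.

\subsection{Unitary groups}

\begin{lemma}\label{existence}
For every prime power $q\le n$, the group $T^*(n,0)$ contains an element of order $q$.
\end{lemma}

\begin{proof}
Let $e_1,\ldots,e_n$ be the elementary symmetric polynomials and $\mathfrak m$ the ideal they generate. The group $\Tor_0=I_n/\mathfrak mI_n$ is torsion in positive degrees, because $I_n\otimes\Q=\Lambda_n\otimes\Q$.

For $1\le k\le n$, let $\psi_k\colon\Z[e_1,\ldots,e_n]\to\Z$ take the coefficient of the monomial $e_k$. The constant terms of elements of $I_n$ are multiples of $n!$. So $\psi_k$ induces a homomorphism $I_n/\mathfrak mI_n\to\Z/n!$.

Let $x^\mu$ be a monomial of degree $k$ involving exactly $t$ variables. Then $\Tr(x^\mu)$ is $(n-t)!$ times the sum over all injective placements of its $t$ nonzero exponents. By inclusion--exclusion, this sum is $(-1)^{t-1}(t-1)!\sum_ix_i^k$ modulo products of power sums. Newton's identity now gives
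\[
\psi_k(\Tr(x^\mu))=\pm k\,(t-1)!\,(n-t)!=\pm n!\cdot\frac{k}{t\binom nt}.
\]
If $q<n$, take $t=q$ and $k=q+1$. If $q=n$, take $t=k=1$. In both cases the image in $\Z/n!$ has order divisible by $q$. So a multiple of the class of $\Tr(x^\mu)$ has order $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main U}]
By Theorem \ref{bound} at all primes, $L(d)$ kills the torsion of $T^*(d,l)$. By Theorem \ref{formula}, the exponent divides $L(n)$. By Lemma \ref{existence}, it is a multiple of $L(n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main first}]
The summand with $d=0$ in Theorem \ref{formula} is free, so let $d\ge1$. The module $\Lambda_d\otimes\Lambda_l$ is free over $\Lambda_n$. Its reduction modulo $\mathfrak m$ is the cohomology of a Grassmannian, namely $\Lambda_d/(h_{l+1},\ldots,h_n)$, where the complete symmetric polynomials $h_{l+1},\ldots,h_n$ form a regular sequence. So $T^*(d,l)$ is the cohomology of
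\[
I_d\otimes\ext(\eta_{l+1},\ldots,\eta_n),\qquad|\eta_j|=2j-1,\qquad\eta_j\mapsto h_j.
\]
It is therefore free in degrees $\le2l+1$. In degree $2l+2$ it is the part of $I_d$ of polynomial degree $j=l+1$, divided by
\[
d!\,h_j=\Tr(h_j)=\sum_{\mathcal O}|\mathcal O|\Tr(x^{\mathcal O}).
\]
Here $\mathcal O$ runs over the $\Sigma_d$-orbits of monomials of degree $j$, and $x^{\mathcal O}$ is a representative. The torsion is thus cyclic of order $\gcd_{\mathcal O}|\mathcal O|$.

The exponents of $x_1$ in the members of $\mathcal O$ add up to $j|\mathcal O|/d$. So $d/\gcd(d,j)$ divides each $|\mathcal O|$. Conversely, let $p^u$ and $p^v$ be the $p$-parts of $d$ and $\gcd(d,j)$. The orbit of $(x_1\cdots x_{p^v})^{j/p^v}$ has $\binom d{p^v}$ elements, and this number has $p$-part $p^{u-v}$. Hence the order is $d/\gcd(d,l+1)=d/\gcd(d,n+1)$. Since $2d+2l+2=2n+2$ and $B_l^0=\Z$, Theorem \ref{formula} finishes the proof.
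\end{proof}

\subsection{Special unitary groups}

Put $X=\Hom(\Z^2,SU(n))$.

\begin{proof}[Proof of Theorem \ref{main SU}]
(1) Since $X$ is a retract of $\Hom(\Z^m,SU(n))$, we may take $m=2$. Over an open disk $O\subset\T$, the map $\det\colon X_n(\T)\to\T$ is a trivial bundle with fiber $X$. A trivialization is given by multiplication by scalar $n$-th roots. Choose $O$ and a small round open disk $O'\subset\C=\T-\Theta$ such that $X_n(O')\subset\det^{-1}(O)$.

The collapse $\C^+\to(O')^+$ is a pointed homotopy equivalence, so $H_c^*(X_n(O'))\to H_c^*(X_n(\C))$ is an isomorphism. By the proof of Theorem \ref{splitting}, $H_c^*(X_n(\C))\to H^*(X_n(\T))$ is injective. The composite factors through
\[
H_c^*({\det}^{-1}(O))\cong H^{*-2}(X).
\]
So $T^*(n,0)$ embeds in $H^*(X)$ by Proposition \ref{N}, and Lemma \ref{existence} applies.

(2) Regard $\T$ as an elliptic curve. Let $\mathcal L$ be the line bundle on $\T\times\T$ associated with the diagonal, and let $\sigma$ be its canonical section. Over the space $X\times\C P^{n-1}\times\T$ of triples $(x,W,s)$, consider the rank $n$ bundle
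\[
\Hom\Bigl(W,\bigoplus_tV_t\otimes\mathcal L_{s,t}\Bigr)
\]
with the section $w\mapsto\sum_tw_t\otimes\sigma(s,t)$, where $w_t$ is the component of $w$ in $V_t$. Its zero set $Y$ is given by $W\subset V_s$.

Let $\pi\colon Y\to X$ be the projection and $\tau$ the Gysin map of Section \ref{decomposition}. Over a pair with $n$ distinct joint eigenvalues, the section is holomorphic with $n$ nondegenerate zeros. As $X$ is connected, $\tau(1)=n$. So $\tau\pi^*$ is multiplication by $n$.

The determinant condition recovers $s$ from the restriction of $x$ to $W^\perp$, and that restriction is arbitrary. So $Y=X(\xi)$, where $\xi$ is the bundle $W^\perp$ over $\C P^{n-1}$. For $d\le n-1$, the space $N_d(\xi)$ is the projectivization of a vector bundle over $N(d,n-d)$. By Proposition \ref{N}, its compactly supported cohomology is a sum of shifted copies of $T^*(d,n-d)$. Theorems \ref{splitting} and \ref{bound} now show that $L(n-1)$ kills the torsion of $H^*(Y)$. For a torsion class $y\in H^*(X)$ we conclude that
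\[
nL(n-1)y=\tau\bigl(L(n-1)\pi^*y\bigr)=0.
\]

Finally, a prime power that is coprime to $n$ and divides $nL(n-1)$ is less than $n$. If $n$ is prime, then $nL(n-1)=L(n)$.
\end{proof}

\section{Remaining cases}

We close by stating what has not been determined. Suppose that $n$ is composite and that $p^v>1$ is its $p$-part. Theorem \ref{main SU} places the largest order of a $p$-primary torsion class of $\Hom(\Z^2,SU(n))$ between $\lambda(n)$ and $p^v\lambda(n-1)$, and we do not know its exact value.

For $m\ge3$ we have proved only the existence of the orders $q\le n$. The upper bound uses $m=2$ twice. Proposition \ref{Whitney} respects Whitney sums only as an $\E_2$-structure, and the Gysin maps use a complex coordinate on the space of joint eigenvalues. We make no claim about the orders of torsion for Lie groups of other types.

\begin{thebibliography}{GKR}

\bibitem[AGG]{AGG} A. Adem, J. M. G\'omez and S. Gritschacher, \emph{A stable splitting for spaces of commuting elements in unitary groups}, arXiv:2404.09229.

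\bibitem[B]{B} T. Baird, \emph{Cohomology of the space of commuting $n$-tuples in a compact Lie group}, Algebr. Geom. Topol. \textbf{7} (2007), 737--754.

\bibitem[BM]{BM} M. Basterra and M. A. Mandell, \emph{Homology and cohomology of $E_n$ ring spectra}, Algebr. Geom. Topol. \textbf{11} (2011), 939--981.

\bibitem[BS]{BS} B. Bhatt and P. Scholze, \emph{Prisms and prismatic cohomology}, Ann. of Math. \textbf{196} (2022), 1135--1275.

\bibitem[DP]{DP} H. Derksen and A. Pevzner, \emph{Syzygies of the transfer ideal of the symmetric group}, arXiv:2604.27341.

\bibitem[GKR]{GKR} S. Galatius, A. Kupers and O. Randal-Williams, \emph{Cellular $E_k$-algebras}, arXiv:1805.07184.

\bibitem[G]{G} S. Gritschacher, \emph{The equivariant cohomology ring of the representation variety $\Hom(\Z^2,\mathrm{GL}_n(\C))$}, arXiv:2601.00683.

\bibitem[GH]{GH} S. Gritschacher and C. Hone, \emph{Torsion primes for spaces of commuting elements in Lie groups}, arXiv:2608.21191.

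\bibitem[H]{H} G. Horel, \emph{$E_2$-formality via obstruction theory}, arXiv:2407.16236.

\bibitem[KT]{KT} D. Kishimoto and M. Takeda, \emph{Torsion in the space of commuting elements in a Lie group}, arXiv:2103.11662.

\bibitem[LT]{LT} D. Laksov and A. Thorup, \emph{A determinantal formula for the exterior powers of the polynomial ring}, Indiana Univ. Math. J. \textbf{56} (2007), 825--845.

\bibitem[L]{L} J. Lurie, \emph{Rotation invariance in algebraic $K$-theory}, preprint, 2015.

\bibitem[PS]{PS} A. Pettet and J. Souto, \emph{Commuting tuples in reductive groups and their maximal compact subgroups}, Geom. Topol. \textbf{17} (2013), 2513--2593.

\bibitem[P]{P} A. Pevzner, \emph{Symmetric group fixed quotients of polynomial rings}, arXiv:2301.13377.

\bibitem[S]{S} G. Segal, \emph{$K$-homology theory and algebraic $K$-theory}, in: $K$-theory and operator algebras, Lecture Notes in Math. \textbf{575}, Springer, 1977, 113--127.

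\end{thebibliography}

\end{document}
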